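# The continuum limit of interacting quantum field theory on two-dimensional causal sets

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a scalar field of any mass, in its Sorkin–Johnston vacuum, on a causal set sprinkled into a flat or curved 1+1-dimensional causal diamond. For Wick-ordered polynomial interactions of any even degree and any positive leading coupling, we prove that the S-matrix converges strongly, almost surely, to the unitary S-matrix of the continuum $P(\phi)_2$ model. We also prove that every Feynman diagram without tadpoles converges. In contrast, the exact in-in two-point function of the Wick-ordered $\phi^4$ theory diverges doubly exponentially. In 1+1 dimensions these results answer a question of Albertini, Dowker, Nasiri and Zalel.

## 1. Introduction

### The problem and previous results

Causal set theory replaces spacetime by a discrete partial order. To describe matter, it must reproduce interacting continuum quantum field theory at high density.

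The free scalar field on a causal set and its Sorkin–Johnston (SJ) vacuum were constructed in [10, 17]. Interactions on a fixed causal set were developed in [2, 5, 8, 10, 12, 17, 18]. Albertini, Dowker, Nasiri and Zalel [2] ask whether the sprinkling averages of the resulting correlators tend to finite limits as the density grows. To my knowledge, the best previous results are these.

* The mean retarded propagator has the correct limit [10].
* In a flat 1+1-dimensional diamond, the mean of a diagram containing only retarded propagators has the correct limit [2]. Such diagrams do not involve the quantum state.
* For the SJ state and the spectrum that defines it, agreement with the continuum has been observed numerically [1, 10, 11, 13].

I know of no earlier convergence theorem for diagrams containing Feynman propagators, or for an interacting causal set theory at fixed coupling.

Our starting point is the description of Hawkins, Rejzner and Zalel [8], which builds on [2]. The S-matrix factorises causally into single-site unitaries. Each factor is generated by an off-shell polynomial, which becomes an operator through the normal-ordering map of the chosen two-point function. In [8] this is used on one causal set, order by order in the coupling. We use it to compare different backgrounds at fixed coupling. Normal ordering depends continuously on the two-point function, which controls each thin slab of spacetime. Factorisation into unitaries then ensures that the errors from different slabs only add.

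Continuum $P(\phi)_2$ dynamics goes back to Glimm and Jaffe [7]; see [6, 15] for variable coefficients and couplings. We need it in the SJ state, with a coupling that extends to a null boundary, so we construct it here.

### The model

Let $D=[0,1]^2$, with points $z=(u,v)$ and metric $-2\varrho\,du\,dv$. Here $\varrho$ is smooth and strictly positive on the closed square. The volume is $d\mu=\varrho\,du\,dv$, and $z'\prec z$ means $u'<u$ and $v'<v$. Choose units with $\hbar=\mu(D)=1$, and reparametrise $u$ and $v$ so that both marginals of $\mu$ are uniform.

Fix $m\ge0$. On $L^2(\mu)$ define
$$
G(z,z')=\tfrac12 1_{z'\prec z},\quad R=(1+m^2G)^{-1},\quad T^0=-i(G-G^*),\quad T=RT^0R^*,\quad W=T_+ .
$$
Then $RG$ is the retarded propagator of mass $m$, and $T=-i(RG-(RG)^*)$ is the commutator function. Its positive part $W$ is the SJ two-point function.

Let $\mathcal C_N$ consist of $N$ independent points of law $\mu$. This is a Poisson sprinkling conditioned on its cardinality, and $N$ is its density. Let $\mu_N$ give mass $1/N$ to each point. The same formulas on $L^2(\mu_N)$ define $G_N,R_N,T_N^0,T_N,W_N$, which is Johnston's free theory. The kernels of $G^k$ and $G_N^k$ are at most $1/(k-1)!$, by counting chains. Hence $R-1$ and $R_N-1$ have uniformly bounded kernels.

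Let $\phi_x$, $x\in\mathcal C_N$, be the Fock fields with $\langle\Omega,\phi_x\phi_y\Omega\rangle=W_N(x,y)$. Call $P_z(q)=\sum_{k=0}^p c_k(z)q^k$ *admissible* if $p\ge2$ is even, the $c_k\in C^1(D)$ are real, and $c_p>0$ on $D$. Wick ordering with variance $\sigma$ is $P^{[\sigma]}=e^{-\sigma\partial_q^2/2}P$. The causal set S-matrix is
$$
S_N(P)=\prod_{x\in\mathcal C_N}^{\longleftarrow}\exp\Big(-\frac iN\,P_x^{[W_N(x,x)]}(\phi_x)\Big). \tag{1}
$$
Later elements stand to the left, in any labelling compatible with $\prec$. The labelling is irrelevant because spacelike factors commute. The Heisenberg field is $\phi^H_x=S_{<x}^*\phi_xS_{<x}$, where $S_{<x}$ is the part of (1) with labels below $x$.

Let $\phi$ be the continuum free field with two-point function $W$. The field $\varphi=R^{-1}\phi$ has the massless commutator $T^0$. In Section 4 we solve the Tomonaga–Schwinger equation to construct the unitary
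$$
U(P)=\mathrm T\exp\Big(-i\int_D :\!P_z(\varphi(z))\!:_W\,d\mu\Big).
$$
The continuum S-matrix is Bogoliubov's relative S-matrix
$$
S(P)=U(M)^*\,U(M+P),\qquad M(q)=\tfrac12m^2q^2,\qquad U(0)=1 .
$$

### Results

**Theorem 1 (non-perturbative limit).** *The discrete and continuum fields can be realised on one Fock space, with the same vacuum $\Omega$, so that almost surely $S_N(P)\to S(P)$ strongly for every admissible $P$. Consequently, for admissible $P_1,\dots,P_k$ and any choice of signs,*
$$
\langle\Omega,S_N(P_1)^{\pm1}\cdots S_N(P_k)^{\pm1}\Omega\rangle\longrightarrow\langle\Omega,S(P_1)^{\pm1}\cdots S(P_k)^{\pm1}\Omega\rangle
$$
*almost surely and in mean.*

This includes the in-out generating functional $\langle S_N(P+jq)\rangle$ and the in-in generating functional $\langle S_N(P+j_-q)^*S_N(P+j_+q)\rangle$, for real $C^1$ sources. The counterterms are determined by the causal set itself.

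Let $\Delta_N^F(x,y)$ equal $W_N(x,y)$ if $y\prec x$, and $W_N(y,x)$ otherwise. A *diagram* is a finite multigraph with a continuous function on $D$ at each vertex and one of the kernels $W_N,\overline{W_N},\Delta_N^F,\overline{\Delta_N^F},R_NG_N$ on each edge. Its amplitude is the product of these factors, integrated against $\mu_N$ at every vertex.

**Theorem 2 (perturbation theory).** *The amplitude of every diagram without self-loops converges, almost surely and in mean, to the corresponding absolutely convergent continuum integral. The tadpole $N^{-1}\sum_xW_N(x,x)$ tends to infinity almost surely.*

Wick ordering cancels exactly the self-loops in the Feynman rules of [2, 8]. So every perturbative coefficient of a smeared correlator converges. The exact correlators need not.

**Theorem 3 (divergence of exact moments).** *Let $P=\lambda q^4$ with $\lambda>0$. Almost surely, for all large $N$,*
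$$
\frac1{N^2}\sum_{x,y}\langle\Omega,\phi_x^H\phi_y^H\Omega\rangle\ \ge\ \exp\exp(N^{1/8}).
$$
*The sprinkling average of the left side also tends to infinity.*

We make no claim about higher dimensions or infinite volume.

**Conventions.** Constants $C,c>0$ may depend on the fixed data and may change from line to line. We write $L$ for any quantity bounded by $C(\log\kappa)^C$. Here $\kappa\ge2$ is a mode cutoff, and $\kappa=N$ in Sections 5–7. Schatten norms are written $\|\cdot\|_{\mathfrak S_r}$. For an integral operator, $\operatorname{Re}$ means the real part of the kernel.

## 2. Preliminaries

On the Fock space $\mathcal F(\mathfrak h)$ put $\Phi(f)=a(f)+a^*(f)$. Let $\mathcal N$ be the number operator, and let $\langle\xi,\eta\rangle_j=\langle\xi,(\mathcal N+1)^j\eta\rangle$, with norm $\|\xi\|_j$. Estimates are stated for finite-particle vectors.

We use two standard number estimates. First, $\|\Phi(f)\xi\|_j\le C_j\|f\|\|\xi\|_{j+1}$. Second, a normal-ordered monomial of degree $k$ with square-summable kernel $\mathsf k$ maps $\xi$ to a vector of norm at most $C_k\|\mathsf k\|\|\xi\|_k$.

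**Lemma 4 (continuity of normal ordering).** *Let $\nu$ be a measure of mass at most $2$. Let $f,g$ be $\mathfrak h$-valued and $h$ scalar measurable functions, all bounded by $L$. Put*
$$
\varepsilon=\iint\big(|\langle f(z)-g(z),f(z')\rangle|+|\langle f(z)-g(z),g(z')\rangle|\big)\,d\nu\,d\nu .
$$
*Then*
$$
\Big\|\int h\,\big(:\!\Phi(f)^k\!:-:\!\Phi(g)^k\!:\big)\xi\,d\nu\Big\|\le L\varepsilon^{1/2}\|\xi\|_k .
$$

*Proof.* The term with $l$ creation operators has kernel proportional to $\int h\,(f^{\otimes l}\otimes\bar f^{\otimes(k-l)}-g^{\otimes l}\otimes\bar g^{\otimes(k-l)})\,d\nu$. Let $\theta(\zeta)=\zeta^l\bar\zeta^{k-l}$, and let primes denote evaluation at $z'$. The squared norm of the kernel is
$$
\iint\bar hh'\big[\theta(\langle f,f'\rangle)-\theta(\langle g,f'\rangle)-\theta(\langle f,g'\rangle)+\theta(\langle g,g'\rangle)\big]\,d\nu\,d\nu .
$$
This is at most $L\varepsilon$, because $\theta$ is $L$-Lipschitz on the relevant disc. ∎

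**Lemma 5.** *Let $Q$ be a real polynomial of degree $2r$, with leading coefficient at least $c$ and all coefficients bounded by $L$. Let $\|f\|\le L$. For each fixed integer $j\ge0$,*
$$
\operatorname{Re}\langle\xi,Q(\Phi(f))\xi\rangle_j\ge-L\|\xi\|_j^2 .
$$

*Proof.* Assume $f,\xi\neq0$. Put $X=\Phi(f)$, $\mathsf w_0=(\mathcal N+1)^j$ and $\mathsf w_{i+1}=[\mathsf w_i,X]$. The derivation $[\,\cdot\,,X]$ sends
$$
\mathcal N\mapsto a^*(f)-a(f)\mapsto-2\|f\|^2\mapsto0 .
$$
So $\mathsf w_i$ is a sum of products of at most $j$ such operators, and $|\langle\xi,\mathsf w_i\eta\rangle|\le L\|\xi\|_j\|\eta\|_j$.

Let $x_k=\|X^k\xi\|_j>0$ and $\bar x=\max_{k<r}x_k$. Write each monomial of $Q$ as $X^lX^{l'}$ with $l,l'\le r$, and with $l<r$ except in the leading term. The identity $\mathsf w_0X^l=\sum_i\binom liX^{l-i}\mathsf w_i$ gives
$$
\operatorname{Re}\langle\xi,Q(X)\xi\rangle_j\ge cx_r^2-L_1\bar x(x_r+\bar x).
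$$

Commuting a single $X$ gives $x_k^2\le x_{k-1}x_{k+1}+L_2x_{k-1}x_k$. Thus the ratios $x_k/x_{k-1}$ decrease by at most $L_2$ at each step. Let $A\ge1$. Once a ratio exceeds $A+rL_2$, all later ratios up to index $r$ exceed $A$. Therefore
$$
\bar x\le x_r/A+(A+rL_2)^rx_0 .
$$
Take $A=1+8L_1/c$ and apply Young's inequality. ∎

We next move the mass into the interaction. Put $\varphi_x=(R_N^{-1}\phi)_x$, so that $[\varphi_x,\varphi_y]=T^0_N(x,y)$. Define $U_N(P)$ by (1) with $\varphi_x$ in place of $\phi_x$, keeping the Wick constants $W_N(x,x)$.

**Lemma 6.** *We have $S_N(P)=U_N(M)^*U_N(M+P)$, and*
$$
\phi_x^H=\varphi_x-\frac1{2N}\sum_{y\prec x}\big((M+P_y)^{[W_N(y,y)]}\big)'(\phi_y^H). \tag{2}
$$

*Proof.* All operators here preserve the Schwartz space of the finitely many modes involved. For a real polynomial $V$ and labels $y<x$,
$$
e^{iV(\varphi_y)}\varphi_xe^{-iV(\varphi_y)}=\varphi_x-G(x,y)V'(\varphi_y).
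$$
By iteration, the conjugates of the $\varphi_x$ by the partial products of $U_N(M+P)$ satisfy the recursion (2).

For $P=0$ the solution of this recursion is $R_N\varphi=\phi$. So the partial products $\mathcal M_{<x}$ of $U_N(M)$ satisfy $\mathcal M_{<x}^*\varphi_x\mathcal M_{<x}=\phi_x$. Substitute this in each factor of (1). The product telescopes to $U_N(M)^*U_N(M+P)$. The same holds for partial products, which identifies $\phi_x^H$ with the conjugate considered above. ∎

## 3. The continuum SJ state

We compare $W$ with the vacuum of a Dirichlet box, as was done in [1] for the flat massless case. Put $t=u+v-1$ and $y=v-u$, so that $D=\{|t|\le1-|y|\}$. For $n\in\mathbb Z^*=\mathbb Z\setminus\{0\}$ let
$$
b_n(z)=e^{-i\pi nu}-e^{-i\pi n(1+v)},\qquad\text{so that}\qquad\partial_tb_n=-\tfrac{i\pi n}2b_n .
$$
Define $B:\ell^2(\mathbb Z^*)\to L^2(\mu)$ by $Be_n=b_n$, and let $\Lambda=\operatorname{diag}(1/4\pi n)$.

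The operator $B$ is bounded and bounded below. Indeed, if $a$ has mean zero on $[0,2]$, then
$$
\iint|a(u)-a(1+v)|^2du\,dv=\int_0^2|a|^2+2\Big|\int_0^1a\Big|^2 .
$$
For $|s|<2$ we have $\sum_{n\ne0}e^{-i\pi ns}/4\pi n=-\frac i4(\operatorname{sgn}s-s)$. At interior points this gives
$$
\sum_{n\neq0}\frac{b_n(z)\overline{b_n(z')}}{4\pi n}=-\frac i4\big(\operatorname{sgn}(u-u')+\operatorname{sgn}(v-v')\big). \tag{3}
$$
Hence $T^0=B\Lambda B^*$ and $T=\tilde B\Lambda\tilde B^*$, where $\tilde B=RB$. Write $\tilde b_n=Rb_n$. The box vacuum has two-point function $W^0=B\Lambda_+B^*$.

**Lemma 7.** *We have $|T|=\tilde B(|\Lambda|+J)\tilde B^*$, where $J$ is Hermitian,*
$$
|J_{nk}|\le\frac{C\log(1+|n|+|k|)}{|nk|(1+|n-k|)},\qquad\text{and}\qquad\sum_{n,k}|nk|\,|J_{nk}|^2<\infty .
$$

*Proof.* Put
$$
\omega_{nk}=\frac{|n|+|k|}{|nk|(1+|n-k|)} .
$$
Then $|nk|^{-1}\le2\omega_{nk}$. Using $|k|\le|n|+|n-k|$, we also get $\sum_n\omega_{nk}^2\le C/k^2$. We claim that
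$$
\tilde B^*\tilde B=2+Z,\qquad|Z_{nk}|\le C\omega_{nk}. \tag{4}
$$

The uniform marginals, and integration by parts in $u$ and $v$ in the cross terms, give $\langle b_n,b_k\rangle=2\delta_{nk}+O(|nk|^{-1})$. One integration by parts gives $|Gb_n|,|G^*b_n|\le C/|n|$ pointwise. Since $R=1-m^2RG=1-m^2G+m^4GRG$, it follows that
$$
Z_{nk}=-m^2\langle b_n,(G+G^*)b_k\rangle+O(|nk|^{-1}).
$$
Now $\langle b_n,Gb_k\rangle$ is a sum of four integrals $\iint e^{i\pi ns-i\pi ks'}\gamma(s,s')\,ds\,ds'$ with smooth $\gamma$. The two that mix $u$ and $v$ run over the unit square, so they are $O(|nk|^{-1})$. The other two run over the triangle $s'<s$. Integrating by parts in $s'$ and then in $s$ bounds them by $C|k|^{-1}\big(|n|^{-1}+(1+|n-k|)^{-1}\big)$. This proves (4), and hence $\|Ze_k\|\le C/|k|$.

For real $r\ne0$ put $X_r=(\Lambda^{-1}-ir(2+Z))^{-1}$ and $X_r^0=(\Lambda^{-1}-2ir)^{-1}$. Since $2+Z\ge c$, we have $\|X_r\|\le C/|r|$. Direct multiplication shows that $T(1-irT)^{-1}=\tilde BX_r\tilde B^*$. The spectral theorem therefore gives the weak integrals
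$$
|T|=\frac1{i\pi}\int_0^\infty\tilde B(X_r-X_{-r})\tilde B^*\,\frac{dr}r,\qquad|\Lambda|=\frac1{i\pi}\int_0^\infty(X^0_r-X^0_{-r})\,\frac{dr}r .
$$
By the resolvent identity,
$$
X_r-X_r^0=X_r^0\,(irZ-r^2ZX_rZ)\,X_r^0 .
$$
The middle factor has entries at most $C|r|\omega_{nk}$. Integrating the difference defines $J$, with
$$
|J_{nk}|\le C\omega_{nk}\int_0^\infty\frac{dr}{(|n|+r)(|k|+r)} .
$$
The integral is at most $C\log(1+|n|+|k|)/(|n|+|k|)$, which gives the first bound. It is also at most $|nk|^{-1/2}$, which gives the second. ∎

We have $\tilde b_n-b_n=-m^2RGb_n=-m^2G\tilde b_n$. The first expression is uniformly $O(1/|n|)$. The second is $C^1$ with uniformly bounded gradient. Therefore $\partial_t\tilde b_n=-\frac{i\pi n}2\tilde b_n+O(1)$, and $|\partial_t(\tilde b_n\overline{\tilde b_k})|\le C(1+|n-k|)$.

Since $\operatorname{Re}W=|T|/2$, Lemma 7 expresses
$$
Y:=\operatorname{Re}(W-W^0)
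$$
as a uniformly convergent series of continuous kernels. Let $w(z)=Y(z,z)$. Its truncation
$$
w_\kappa=\sum_{0<|n|\le\kappa}\frac{|\tilde b_n|^2-|b_n|^2}{8\pi|n|}+\frac12\sum_{0<|n|,|k|\le\kappa}J_{nk}\,\tilde b_n\overline{\tilde b_k}
$$
satisfies
$$
\|w-w_\kappa\|_\infty\le L/\kappa,\qquad\|\partial_tw_\kappa\|_\infty\le L. \tag{5}
$$

Realise the continuum field on $\mathcal F(L^2(\mu))$ as $\phi(h)=\Phi(W^{1/2}h)$ for real $h$. Then $\varphi(h)=\Phi(Fh)$, where $F=W^{1/2}(1+m^2G^*)$. Define $F^0h\in\ell^2(\mathbb N)$ by $(F^0h)_n=(4\pi n)^{-1/2}\langle b_n,h\rangle$.

**Lemma 8.** *There is a bounded invertible real-linear map $\mathcal S:L^2(\mu)\to\ell^2(\mathbb N)\oplus\ker W$ that preserves $\operatorname{Im}\langle\cdot,\cdot\rangle$ and satisfies $\mathcal SFh=F^0h$ for real $h$. Moreover $\mathcal S^{\mathsf T}\mathcal S-1$ is Hilbert–Schmidt, where $\mathsf T$ denotes the real adjoint.*

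*Proof.* The vectors $F^0h$ with $h$ real are dense in $\ell^2(\mathbb N)$, because $B^*$ is onto and $b_{-n}=\overline{b_n}$. The vectors $Fh$ are dense in $(\ker W)^\perp$. Indeed $\overline T=-T$, so $W^{1/2}(\xi+\bar\xi)=W^{1/2}\xi$ for $\xi\perp\ker W$, and $1+m^2G^*$ is invertible.

With $\eta=B^*h$ we have
$$
\|Fh\|^2=\tfrac12\langle\eta,(|\Lambda|+J)\eta\rangle,\qquad\|F^0h\|^2=\tfrac12\langle\eta,|\Lambda|\eta\rangle .
$$
By Lemma 7, $|\Lambda|^{-1/2}J|\Lambda|^{-1/2}$ is Hilbert–Schmidt. So $A:F^0h\mapsto Fh$ is bounded, and $A^{\mathsf T}A-1$ is Hilbert–Schmidt.

Both fields have commutator $T^0$, so $A$ preserves imaginary parts. Thus $\|\xi\|^2=\operatorname{Im}\langle A\xi,A(i\xi)\rangle\le C\|A\xi\|\|\xi\|$. Hence $A$ is invertible onto $(\ker W)^\perp$. Take $\mathcal S=A^{-1}\oplus1$. ∎

Shale's theorem [16] states that such an $\mathcal S$ is implemented by a unitary between the Fock spaces, carrying $\Phi(f)$ to $\Phi(\mathcal Sf)$. In Sections 4 and 6 we use this unitary to work on $\mathcal F^0=\mathcal F(\ell^2(\mathbb N)\oplus\ker W)$. There, particle number and normal ordering refer to $\mathcal F^0$.

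## 4. The continuum dynamics

Foliate $D$ by the spacelike curves $z_s(y)$ given by $t=s(1-|y|)$, for $-1<s<1$. The function $s$ increases along $\prec$, and $d\mu=\frac12\varrho\,(1-|y|)\,dy\,ds$. Put $\beta(s)=(1-|s|)^{-1/2}$, which is integrable.

Along a slice, $u$ and $v$ are monotone in $y$, with derivatives of modulus at least $(1-|s|)/2$. Parseval's identity then gives, for every finite $I\subset\{|n|>\kappa\}$ and every $z'$,
$$
\int_{-1}^1\Big|\sum_{n\in I}\frac{b_n(z_s(y))\overline{b_n(z')}}n\Big|\,dy\le C\kappa^{-1/2}\beta(s). \tag{6}
$$

Let $f_\kappa(z)_n=(4\pi n)^{-1/2}\overline{b_n(z)}\,1_{n\le\kappa}$ and $\varphi_\kappa(z)=\Phi(f_\kappa(z))$. The quantity $\|f_\kappa(z)\|^2\le L$ is independent of $t$. The cutoff value of $W(z,z)$ is $\sigma_\kappa=\|f_\kappa\|^2+w_\kappa$. For admissible $P$ put
$$
Q_z=\tfrac12\varrho(z)P_z^{[\sigma_\kappa(z)]},\qquad K_\kappa(s)=\int_{-1}^1(1-|y|)\,Q_z(\varphi_\kappa(z))\Big|_{z=z_s(y)}dy .
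$$

Note that $P^{[\sigma_\kappa]}(\varphi_\kappa)=\;:\!P^{[w_\kappa]}(\varphi_\kappa)\!:$. Apply Lemma 4, (5) and (6) to cutoffs $\kappa\le\kappa'\le2\kappa$, and sum dyadically. It follows that $K_\kappa(s)$ converges on finite-particle vectors to a symmetric operator $K(s)$, with
$$
\|(K(s)-K_\kappa(s))\xi\|\le L\kappa^{-1/4}\beta(s)\|\xi\|_p,\qquad\|K(s)\xi\|\le C\beta(s)\|\xi\|_p . \tag{7}
$$
The Tomonaga–Schwinger equation is $i\dot\psi=K(s)\psi$. We show that it has very regular approximate solutions.

**Proposition 9.** *Let $\psi_0\in\mathcal F^0$, $s_0\in[-1,1]$ and $\epsilon>0$. There is a $C^1$ path $\chi$ in a finite-dimensional space of finite-particle vectors such that*
$$
\|\chi(s_0)-\psi_0\|+\int_{-1}^1\|\dot\chi+iK\chi\|\,ds<\epsilon .
$$

*Proof.* The operator $K$ acts trivially on $\mathcal F(\ker W)$. By linearity and density we may drop that factor, and assume that $\psi_0$ is a unit vector with finitely many particles in finitely many modes.

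*Step 1: an almost conserved energy.* Let $H_0=\sum_n\frac{\pi n}2a_n^*a_n$. Then $H_0\ge\mathcal N$ and $i[H_0,\varphi_\kappa]=\partial_t\varphi_\kappa$.

The leading coefficient of $Q_z$ is positive and independent of $\kappa$. By (5), the other coefficients and their $t$-derivatives are bounded by $L$. Young's inequality gives a constant $L_0\le L$ such that
$$
Q_z+L_0\ge1,\qquad|\partial_tQ_z|\le C(Q_z+L_0)\quad\text{on }\mathbb R, \tag{8}
$$
with $C$ independent of $\kappa$.

Let $V(s)=\int(Q_z(\varphi_\kappa(z))+L_0)|_{z=z_s(y)}\,dy$. Let $\Pi$ project onto the finite-dimensional space of at most $\kappa$ particles, all in modes $n\le\kappa$. On this space put
$$
\hat K=\Pi K_\kappa\Pi,\qquad E=\Pi(H_0+V)\Pi\ge1,\qquad\nabla=\partial_s+i[\hat K,\,\cdot\,].
$$
The term of $\dot V$ that differentiates $\varphi_\kappa$ equals $i[H_0,K_\kappa]$, so it cancels in $\nabla E$. Hence $\nabla E=\mathsf A+\mathsf B$, where
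$$
\mathsf A=\Pi\int(1-|y|)(\partial_tQ)(\varphi_\kappa)\,dy\;\Pi,\qquad\mathsf B=i[\Pi K_\kappa\Pi,\Pi V\Pi].
$$
By (8), $\pm\mathsf A\le CE$.

Every term of $[K_\kappa,V]$ contains a factor $[\varphi_\kappa(z),\varphi_\kappa(z')]$ with $z,z'$ on one slice. This factor is a partial sum of (3), and the full sum vanishes for spacelike points. So (6) and Fatou's lemma give $\|[K_\kappa,V]\xi\|\le L\kappa^{-1/2}\beta\|\xi\|_{2p}$.

The remaining terms of $\mathsf B$ contain $1-\Pi$. For $\xi\in\operatorname{ran}\Pi$,
$$
\|K_\kappa(1-\Pi)V\xi\|\le L\kappa^{-1/2}\|V\xi\|_{p+1}\le L\kappa^{-1/2}\|\xi\|_{2p+1}.
$$
The same argument bounds $V(1-\Pi)K_\kappa\xi$ and $(1-\Pi)K_\kappa\xi$. Together with (7), this yields
$$
\|\mathsf B\xi\|+\|(K-\hat K)\xi\|\le L\kappa^{-1/4}\beta\,\|\xi\|_{2p+2},\qquad\xi\in\operatorname{ran}\Pi. \tag{9}
$$

*Step 2: the energy controls the particle number.* This is a version of Rosen's higher-order estimates [14], with logarithmic constants. Since $\Pi$ commutes with $\mathcal N$, Lemma 5 gives
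$$
\|\xi\|_{j+1}^2\le\operatorname{Re}\langle\xi,E\xi\rangle_j+L\|\xi\|_j^2\le\|\xi\|_{j+1}\big(\|E\xi\|_{j-1}+L\|\xi\|_{j-1}\big).
$$
By induction, $\|\xi\|_{2l}\le L\|E^l\xi\|$. In particular
$$
\|e^{-rE}\xi\|_{2p+2}\le Lr^{-p-1}\|\xi\|\qquad(r>0). \tag{10}
$$

*Step 3: removing high energies.* Let $\tau=\kappa^{-1/(8p+8)}$ and $\Theta=e^{-\tau E}$. Since $\nabla$ is a derivation,
$$
\nabla\Theta=-\int_0^\tau e^{-rE}(\mathsf A+\mathsf B)e^{-(\tau-r)E}\,dr .
$$
One of $r$ and $\tau-r$ is at least $\tau/2$, and $\mathsf B$ is Hermitian. So by (9) and (10), the $\mathsf B$ term has norm at most $L\kappa^{-1/8}\beta$.

For the $\mathsf A$ term, use $\|E^{-1/2}\mathsf AE^{-1/2}\|\le C$, the Cauchy–Schwarz inequality, and
$$
\int_0^\tau\|E^{1/2}e^{-rE}\xi\|^2dr=\tfrac12\langle\xi,(1-\Theta^2)\xi\rangle\le\langle\xi,(1-\Theta)\xi\rangle .
$$
For unit vectors $\xi,\eta$ we obtain
$$
|\langle\eta,(\nabla\Theta)\xi\rangle|\le C\langle\eta,(1-\Theta)\eta\rangle^{1/2}\langle\xi,(1-\Theta)\xi\rangle^{1/2}+L\kappa^{-1/8}\beta. \tag{11}
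$$

For large $\kappa$ we have $\psi_0\in\operatorname{ran}\Pi$. Solve the finite-dimensional equation $i\dot\psi=\hat K\psi$ with $\psi(s_0)=\psi_0$, and put $e(s)=\langle\psi,(1-\Theta)\psi\rangle$. Then $e(s_0)\le\tau\langle\psi_0,E\psi_0\rangle\le L\tau$. By (11), $|\dot e|\le Ce+L\kappa^{-1/8}\beta$. Gronwall's inequality shows that $\sup_se(s)\to0$ as $\kappa\to\infty$.

Take $\chi=\Theta\psi$. Then $\|\chi(s_0)-\psi_0\|^2\le e(s_0)$, and
$$
\dot\chi+iK\chi=(\nabla\Theta)\psi+i(K-\hat K)\Theta\psi .
$$
By (9)–(11) the right side has norm at most $C\sqrt e+L\kappa^{-1/8}\beta$. A large $\kappa$ completes the proof. ∎

Call a norm-continuous path $\psi$ a *solution* if, for every finite-particle $\xi$,
$$
\langle\xi,\psi(s)-\psi(-1)\rangle=-i\int_{-1}^s\langle K(r)\xi,\psi(r)\rangle\,dr .
$$

**Corollary 10.** *Every initial vector has a unique solution, and $U(P):\psi(-1)\mapsto\psi(1)$ is unitary. If $\chi$ is as in Proposition 9 with $s_0=-1$, then $\|\chi(1)-U(P)\psi_0\|\le\epsilon$.*

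*Proof.* Call $\dot\chi+iK\chi$ the defect of $\chi$. Since $K$ is symmetric, the distance between two such paths changes by at most the sum of the integrated norms of their defects. So as $\epsilon\to0$ the paths converge uniformly to a solution of constant norm with $\psi(s_0)=\psi_0$. The same comparison gives the stated error bound.

Any solution satisfies $\frac d{ds}\langle\chi,\psi\rangle=\langle\dot\chi+iK\chi,\psi\rangle$. If $\psi(-1)=0$, choose $\chi$ with small defect and with $\chi(s_0)$ close to $\psi(s_0)$. This gives $\psi(s_0)=0$, which proves uniqueness. Thus $U(P)$ is a linear isometry. Taking $s_0=1$ shows that it is onto. ∎

## 5. The discrete SJ state

Let $\mathcal E_k$ be the space of functions $a(u)+a'(v)$, where $a$ and $a'$ are constant on each of the $k$ equal subintervals of $[0,1]$. Normalising $\int a=0$ makes the summands orthogonal for Lebesgue measure. Hence $\|f\|_\infty^2\le Ck\|f\|_{L^2(\mu)}^2$ on $\mathcal E_k$.

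Call $\mathcal C_N$ *good* if its points are interior, have distinct $u$ and distinct $v$ coordinates, and satisfy the following two conditions.

**(a)** Each square $\square$ of the $\lfloor N^{1/8}\rfloor\times\lfloor N^{1/8}\rfloor$ grid contains $N\mu(\square)$ points, up to an error of $N^{5/8}$.

**(b)** For all $k\le N/\log^2N$ and all $f\in\mathcal E_k$,
$$
\tfrac12\|f\|^2_{L^2(\mu)}\le\|f\|^2_{L^2(\mu_N)}\le\tfrac32\|f\|^2_{L^2(\mu)} .
$$

We use the following sampling theorem [4, Theorem 1]. On a $d$-dimensional function space with $\|f\|_\infty^2\le A\|f\|^2_{L^2(\mu)}$, the inequalities in (b) fail with probability at most $2de^{-cN/A}$. Together with Hoeffding's inequality for (a), it gives
$$
\mathbb P(\mathcal C_N\text{ is not good})\le Ce^{-c\log^2N}. \tag{12}
$$
By Borel–Cantelli, almost surely $\mathcal C_N$ is good for all large $N$. Assume from now on that it is good.

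**A common Fock space.** Partition $D$ into cells $D_x$, $x\in\mathcal C_N$, of measure $1/N$. To do so, give as many points as possible a cell inside their own grid square, and distribute the remainder arbitrarily. Define $\pi z=x$ for $z\in D_x$. By (a),
$$
z\text{ and }\pi z\text{ lie in the same grid square, except on a set of measure at most }2N^{-1/8}. \tag{13}
$$
Composition with $\pi$ embeds $L^2(\mu_N)$ isometrically in $L^2(\mu)$, and turns discrete kernels into step kernels. With $\delta_x=N1_{D_x}$, realise the discrete fields on $\mathcal F(L^2(\mu))$ as
$$
\phi_x=\Phi(W_N^{1/2}\delta_x),\qquad\varphi_x=\Phi(F_N\delta_x),\qquad F_N=W_N^{1/2}(1+m^2G_N^*).
$$
Vacuum expectations do not depend on the choice of cells.

**Lemma 11.** *We have*
$$
\|G_N-G\|_{\mathfrak S_2}+\|W_N-W\|_{\mathfrak S_2}+\|F_N-F\|_{\mathfrak S_4}\le CN^{-c},\qquad\max_xW_N(x,x)\le C\log^2N .
$$

*Proof.* By (13), the kernels of $G_N$ and $G$ differ on a set of measure $O(N^{-1/8})$. This bounds $G_N-G$, and hence $R_N-R$ and $T_N-T$, in $\mathfrak S_2$.

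Next, $\|W_N-W\|_{\mathfrak S_2}\le\|T_N-T\|_{\mathfrak S_2}$. To see this, take matrix elements between eigenbases of $T_N$ and $T$, and use that $\lambda\mapsto\lambda_+$ is 1-Lipschitz. The bound on $F_N-F$ then follows from the inequality $\|A^{1/2}-A'^{1/2}\|_{\mathfrak S_4}^2\le\|A-A'\|_{\mathfrak S_2}$ for positive operators [3].

For the diagonal bound we work on $L^2(\mu_N)$. Let $\Pi_\lambda$ be the spectral projection of $|T_N|$ onto $[\lambda,\infty)$. Fix $k\le N/\log^2N$ and a unit vector $f\in\operatorname{ran}\Pi_{1/k}$. Then $f_0=R_N^{-1}f$ has norm at most $C$, and $f_0=T_N^0h$ for some $h$ with $\|h\|\le Ck$. Thus $f_0(x)=\alpha(u_x)+\alpha'(v_x)$, where
$$
\alpha(u)=-\frac i{4N}\sum_{x'}\operatorname{sgn}(u-u_{x'})h(x'),
$$
and $\alpha'$ is defined in the same way with $v$.

Let $I$ be one of the $k$ strips in $u$. By (b), $\mu_N(I)\le3/(2k)$. By Cauchy–Schwarz, the oscillation of $\alpha$ on $I$ is therefore at most $k^{-1/2}\|h1_I\|$. The same holds for $\alpha'$. So $f_0=f_1+f_2$, with $f_1\in\mathcal E_k$ and
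$$
\|f_2\|_\infty\le Ck^{-1/2}\|h\|\le Ck^{1/2},\qquad\|f_2\|\le Ck^{-1}\|h\|\le C .
$$
By (b), $\|f_1\|_{L^2(\mu)}\le C$, so $\|f_1\|_\infty\le Ck^{1/2}$. Since $f=f_0-m^2G_Nf$, we conclude that $\|f\|_\infty^2\le Ck$.

Taking the supremum over $f$ gives $\Pi_{1/k}(x,x)\le Ck$. Also $\Pi_\lambda(x,x)\le N$ for all $\lambda$. With $\lambda_0=2N^{-1}\log^2N$,
$$
W_N(x,x)\le\int_0^{\|T_N\|}\Pi_\lambda(x,x)\,d\lambda\le N\lambda_0+C\int_{\lambda_0}^C\Big(1+\frac1\lambda\Big)d\lambda\le C\log^2N .\qquad∎
$$

On $\mathcal F^0$ the discrete field is $\varphi_{\pi z}=\Phi(g_N(z))$, where $g_N(z)=\mathcal SF_N\delta_{\pi z}$. Put
$$
d_N(z)=W_N(\pi z,\pi z)-\|g_N(z)\|^2 .
$$
By Lemma 11, $\|g_N(z)\|$ and $|d_N(z)|$ are at most $L$. The next lemma shows that the discrete counterterm has the correct finite part.

**Lemma 12.** *We have $\|d_N-w\|_{L^1(\mu)}\le CN^{-c}$. For $\kappa=N$ and $\nu=\mu$, the quantity $\varepsilon$ of Lemma 4 for the pair $f_\kappa,g_N$ is at most $CN^{-c}$.*

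*Proof.* Regard all operators as real-linear maps on real-valued functions. Then $d_N$ is the diagonal of the step kernel of
$$
Y_N=\operatorname{Re}(W_N-F_N^*F_N)+F_N^{\mathsf T}(1-\mathcal S^{\mathsf T}\mathcal S)F_N .
$$
Here
$$
W_N-F_N^*F_N=-m^2(G_NW_N+W_NG_N^*)-m^4G_NW_NG_N^* .
$$
Without the subscripts $N$, the formula for $Y_N$ gives $Y$, because $\mathcal SF=F^0$. Lemmas 8 and 11 and Hölder's inequality for Schatten norms show that $Y$ is trace class and that $\|Y_N-Y\|_{\mathfrak S_1}\le CN^{-c}$.

The kernel of $Y$ is continuous. So for continuous $h$ we have $\int h(d_N-w)\,d\mu=\operatorname{tr}h(Y_N-Y)$. This proves the first claim.

The maps $h\mapsto\int hg_N\,d\mu$ and $h\mapsto\int hf_\kappa\,d\mu$ are $\mathcal SF_N$ and the truncation of $F^0$ to $n\le\kappa$. In $\mathfrak S_4$ they lie within $CN^{-c}$ and $C\kappa^{-1/4}$ of $F^0$, respectively.

If $A,A'$ are the maps associated in this way with functions $f,g$, then the real and imaginary parts of $\langle f(z),g(z')\rangle$ are the kernels of $A^{\mathsf T}A'$ and $A^{\mathsf T}(-i)A'$. Each has $L^2$ norm at most $\|A\|_{\mathfrak S_4}\|A'\|_{\mathfrak S_4}$. Applying this with $f=f_\kappa-g_N$ proves the second claim. ∎

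## 6. Proof of Theorem 1

If unitaries converge strongly to a unitary, so do their adjoints, and products converge as well. By Lemma 6 it therefore suffices to prove that $U_N(P)\to U(P)$ strongly, for admissible $P$, along good causal sets. Convergence in mean then follows from bounded convergence.

Write $U_N(P)=\prod^{\leftarrow}e^{-iV_x}$ with $V_x=N^{-1}P_x^{[W_N(x,x)]}(\varphi_x)$. Divide $[-1,1]$ into $n\le N^{1/8}$ equal intervals $I_l$, with endpoints $s_{l-1}<s_l$. Let $A_l=\{z:s(z)\in I_l\}$ be the corresponding slabs. Since $s$ increases along $\prec$, causal factorisation gives
$$
U_N(P)=U_{N,n}\cdots U_{N,1},
$$
where $U_{N,l}$ is the ordered product over $x\in A_l$. Each slab is bounded by four line segments. So (13) gives $\mu(\pi^{-1}A_l\,\triangle\,A_l)\le CN^{-1/8}$. In particular, $A_l$ contains at most $CN/n$ points.

*One slab.* For unitaries $E_1,\dots,E_k$ we have
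$$
E_k\cdots E_1-1=\sum_jE_k\cdots E_{j+1}(E_j-1).
$$
Use this identity twice, together with $\|(e^{-iV}-1)\xi\|\le\|V\xi\|$ and $\|(e^{-iV}-1+iV)\xi\|\le\|V^2\xi\|$. The result is
$$
\Big\|\Big(U_{N,l}-1+i\sum_{x\in A_l}V_x\Big)\xi\Big\|\le\sum_{x,x'\in A_l}\|V_{x'}V_x\xi\|\le Ln^{-2}\|\xi\|_{2p}.
$$
The last step uses the logarithmic diagonal bound of Lemma 11.

With $\kappa=N$, compare
$$
\sum_{x\in A_l}V_x=\int_{\pi^{-1}A_l}:\!P_{\pi z}^{[d_N(z)]}(\Phi(g_N(z)))\!:d\mu
$$
and
$$
\int_{I_l}K_\kappa\,ds=\int_{A_l}:\!P_z^{[w_\kappa(z)]}(\Phi(f_\kappa(z)))\!:d\mu .
$$
Include the indicator functions in the coefficients of the Wick powers. These coefficients are bounded by $L$. By (5), (13) and Lemma 12, corresponding coefficients differ by at most $LN^{-c}$ in $L^1$. Each Wick power maps $\xi$ to a vector of norm at most $L\|\xi\|_p$, so changing the coefficients costs $LN^{-c}\|\xi\|_p$. By Lemmas 4 and 12, replacing $g_N$ by $f_\kappa$ costs an error of the same form. With (7) we obtain
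$$
\Big\|\Big(U_{N,l}-1+i\int_{I_l}K\,ds\Big)\xi\Big\|\le L\,(n^{-2}+N^{-c_0})\,\|\xi\|_{2p}. \tag{14}
$$
Here $c_0\in(0,1/8]$, and the bound is uniform in $n$ and $l$.

*All slabs.* Fix $\psi_0$ and $\epsilon$, and take $\chi$ from Proposition 9 with $s_0=-1$. This path does not depend on $N$. By (7),
$$
\|K(s)(\chi(s)-\chi(s_{l-1}))\|\le C_\chi\beta(s)/n\qquad(s\in I_l).
$$
So (14) gives
$$
\|U_{N,l}\chi(s_{l-1})-\chi(s_l)\|\le\int_{I_l}\Big(\|\dot\chi+iK\chi\|+\frac{C_\chi\beta}n\Big)ds+C_\chi L(n^{-2}+N^{-c_0}).
$$
The $U_{N,l}$ are unitary, so these errors add. Using Corollary 10,
$$
\|U_N(P)\psi_0-U(P)\psi_0\|\le2\epsilon+C_\chi L\,(n^{-1}+nN^{-c_0}).
$$
Take $n=\lfloor N^{c_0/2}\rfloor$. Let $N\to\infty$, and then $\epsilon\to0$. ∎

## 7. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** We have $W=\operatorname{Re}W^0+Y+T/2$. The kernels $Y$ and $T$ are bounded. The kernel $W^0$ is a sum of four terms $\pm\frac1{4\pi}\log(1-e^{-i\pi s})$, where $s$ is a difference of two of the coordinates $u,1+v,u',1+v'$. Thus $W\in L^r(D^2)$ for every finite $r$.

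On good causal sets, positivity and Lemma 11 give $|W_N(z,z')|\le C\log^2N$. Interpolating between $L^2$ and $L^{2r}$ gives
$$
\|W_N-W\|_{L^r(D^2)}\le LN^{-c_r}\to0\qquad(2\le r<\infty).
$$
The kernels $G_N$ and $R_NG_N$ are uniformly bounded and converge in $L^2$, hence in every $L^r$. It follows that $\Delta_N^F$ also converges in every $L^r$. By (13), the same is true of the vertex functions composed with $\pi$.

The amplitude of a diagram with $k$ vertices and no self-loops is exactly the integral over $D^k$ of the product of these step functions. It converges by Hölder's inequality. On an arbitrary causal set, $|W_N(x,y)|\le N\|T_N\|\le CN$, so the amplitude is polynomially bounded in $N$. By (12), convergence holds in mean as well.

Finally, $T=\tilde B\Lambda\tilde B^*$ is not trace class, because $\tilde B$ is bounded below and $\Lambda$ is not trace class. The spectrum of $T$ is symmetric, so $\operatorname{tr}W=\infty$. Lower semicontinuity of the trace gives $N^{-1}\sum_xW_N(x,x)=\operatorname{tr}W_N\to\infty$. ∎

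**Proof of Theorem 3.** We work in the SJ Fock space, on a good causal set. Write $f_x=F_N\delta_x$, so that $\varphi_x=\Phi(f_x)$. We must bound $\|\Psi\|^2$ from below, where $\Psi=N^{-1}\sum_x\phi^H_x\Omega$.

Let $\ell(x)$ be the largest cardinality of a chain ending at $x$, and let $h=\max_x\ell(x)$. By (a), every diagonal grid square is occupied when $N$ is large. Hence $h\ge\lfloor N^{1/8}\rfloor$.

By (2) and induction, $\phi_x^H$ is a polynomial in the fields $\varphi$ of degree at most $3^{\ell(x)-1}$. Its part of that degree is $(-1)^{\ell(x)-1}\mathsf F_x$, where
$$
\mathsf F_x=\varphi_x\quad\text{if }\ell(x)=1,\qquad\mathsf F_x=\frac{2\lambda}N\sum_{\substack{y\prec x\\ \ell(y)=\ell(x)-1}}\mathsf F_y^{\,3}\quad\text{otherwise}.
$$
The mass and Wick terms in (2) have lower degree. Each $\mathsf F_x$ is a polynomial with non-negative coefficients in the commuting fields at the minimal elements.

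Put $d=3^{h-1}$ and $\mathsf F=N^{-1}\sum_{\ell(x)=h}\mathsf F_x$. The $d$-particle component of $\Psi$ is $\pm\mathsf F((a^*(f_y))_y)\Omega$. Testing it against $a^*(\zeta)^d\Omega$, for any $\zeta\neq0$, gives
$$
\|\Psi\|^2\ge d!\,\big|\mathsf F\big((\langle\zeta,f_y\rangle)_y\big)\big|^2\,\|\zeta\|^{-2d}.
$$

Choose $x$ with $\ell(x)=h$. Let $\zeta$ be the real-orthogonal projection of $-if_x$ onto the real span of the $f_y$ with $y$ minimal. Inner products on this span are real, since minimal elements are mutually spacelike. So for minimal $y$,
$$
\langle\zeta,f_y\rangle=-\operatorname{Im}\langle f_x,f_y\rangle=\tfrac14 1_{y\prec x},\qquad\text{and}\qquad\|\zeta\|^2\le\|f_x\|^2\le L .
$$
All terms of $\mathsf F$ are non-negative at this point. A longest chain ending at $x$ contributes $N^{-1}(2\lambda/N)^{(d-1)/2}4^{-d}$. Therefore
$$
\|\Psi\|^2\ge d!\,(CN^C)^{-d}\ge\Big(\frac d{eCN^C}\Big)^d .
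$$
Since $d\ge3^{N^{1/8}-2}$, for large $N$ this is at least $e^d\ge\exp\exp(N^{1/8})$. The quantity $\|\Psi\|^2$ is non-negative on every causal set, so by (12) its mean diverges too. ∎

Theorem 3 is consistent with Theorem 1, because convergence of a generating functional does not imply convergence of its derivatives. Equation (2) is an explicit time-stepping scheme, which amplifies very unlikely large field values. The moments of the explicit Euler scheme for stochastic differential equations diverge for a similar reason [9]. At fixed coupling, the comparison with the continuum should therefore be made with bounded observables, such as those of Theorem 1.
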